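# Diophantine approximation and local distribution on a toric surface: beyond the critical zoom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang determined the local distribution of rational points on a toric surface $Y_3$ of degree five at the critical zoom factor $r=5/2$, outside a thin set. We prove an asymptotic formula with a power saving for all $5/2\le r<8/3$. For $r>5/2$ in this range the limit is Lebesgue measure, the constant is an explicit function of $r$, and the thin set is negligible. At $r=5/2$ the thin set dominates and has a limit measure of its own. We also obtain a lower bound of the expected order for every $r>5/2$, and a matching upper bound for $r\ge4$.

## 1. Introduction

### 1.1. Context and heuristics

Let $Y_3$ be the blow-up of $\mathbf P^1\times\mathbf P^1$ at $[1:0]\times[1:0]$, $[0:1]\times[1:0]$ and $[1:0]\times[0:1]$, and let $Q=[1:1]\times[1:1]$. For a rational point $P=[x:y]\times[s:t]$ of the open torus, let $H(P)$ be the anticanonical height given by the sections
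$$x^2st,\quad y^2st,\quad t^2xy,\quad s^2xy,\quad xyst,\quad y^2t^2 .$$
We use the chart $\varrho(P)=(w,z)=(x/y-1,\,s/t-1)$ and put $u=w+z+wz$. Following Pagelot and Huang, the *zoom measure* of factor $r$ of a set $A$ of rational points is
$$\delta_{A,Q,B,r}=\sum_{P\in A,\ H(P)\le B}\delta_{B^{1/r}\varrho(P)} .$$
The curves $l_1,l_2,l_3$ given by $w=0$, $z=0$, $u=0$ are locally accumulating. Let $U$ be their complement, $M\subset U(\mathbf Q)$ the thin set where $-u$ is a square, and $V=U(\mathbf Q)\setminus M$.

Huang [H3, Théorèmes 1.4, 1.5] shows that the essential approximation constant at $Q$ is $5/2$, and that $B^{-1/5}\delta_{V,Q,B,5/2}$ converges. His error term saves a small power of $\log B$. For $M$ he proves the upper bound $B^{1/5}\log B$ and leaves the matching lower bound open.

He also asks whether a Batyrev–Manin–Peyre formula holds in shrinking neighbourhoods, and expects more uniformity beyond the critical factor [H3, (1.2) and §2.2]. On the quartic toric surface $Y_4$ he has a lower bound for $2<r<144/55$, with a smaller exponent than expected [H2]. See [H1] for the critical zoom in degree six and [HS] for flag varieties. We know of no earlier result for $Y_3$ with $r>5/2$.

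### 1.2. Main results

Below, $\Pi$ is a bounded rectangle of area $|\Pi|>0$, and
$$\mathfrak S=\prod_p\Big(1-\frac1p\Big)^5\Big(1+\frac5p+\frac1{p^2}\Big)$$
is the non-archimedean factor of Peyre's constant for $Y_3$.

**Theorem 1.1.** *Let $5/2<r<8/3$. There are $\eta=\eta(r)>0$ and a polynomial $\mathcal P_\Pi$ of degree $4$, independent of $r$ and with leading coefficient $\mathfrak S|\Pi|/6$, such that*
$$\delta_{V,Q,B,r}(\Pi)=B^{1-2/r}\Big(\mathcal P_\Pi\big((1-\tfrac5{2r})\log B\big)+O(B^{-\eta})\Big).$$
*Moreover $\delta_{M,Q,B,r}(\Pi)\ll B^{1-2/r}(\log B)^3$. Hence, in the vague topology,*
$$\frac{\delta_{U,Q,B,r}}{B^{1-2/r}(\log B)^4}\longrightarrow\frac{\mathfrak S}6\Big(1-\frac5{2r}\Big)^4\,dw\,dz .$$

The next statement uses $\Delta_0=|wz|\,|w+z|^{1/2}$ and the step functions $\mathcal E^+,\mathcal E^-,\mathcal E^*$ defined in (3.2).

**Theorem 1.2.** *For $r=5/2$, with $\pm$ denoting the sign of $w+z$,*
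$$\delta_{V,Q,B,5/2}(\Pi)=B^{1/5}\iint_\Pi\frac{\mathcal E^\pm(\Delta_0)}{\Delta_0}\,dw\,dz+O\big(B^{1/5-1/250+\varepsilon}\big),$$
$$\delta_{M,Q,B,5/2}(\Pi)=B^{1/5}\log B\iint_{\Pi\cap\{w+z<0\}}\frac{\mathcal E^*(\Delta_0)}{\Delta_0}\,dw\,dz+O\big(B^{1/5}\sqrt{\log B}\big).$$

Thus the critical zoom has a non-zero, absolutely continuous limit measure on all of $U$. In [H3, §7.5] a theorem of Dartyge and Martin is read as evidence against equidistribution in $M$. There is no conflict with that theorem: their Weyl sums have size $X$, whereas the number of roots has size $X\log X$ (compare [MS]).

Both formulae for $V$ come from Theorem 5.1, which is uniform in the size of the neighbourhood. For weaker zooms we prove the following.

**Theorem 1.3.** *For every $r>5/2$ we have $\delta_{V,Q,B,r}(\Pi)\gg B^{1-2/r}(\log B)^4$ for large $B$. For every $r\ge4$ we also have $\delta_{V,Q,B,r}(\Pi)\ll B^{1-2/r}(\log B)^4$.*

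### 1.3. Geometric heuristic

Peyre's constant contains the volume of the polytope of nef classes $C$ with $-K\cdot C=1$. A point of $U$ within $B^{-1/r}$ of $Q$ has height $\gg B^{1/r}$ with respect to each $l_i$. In the spirit of [P], one should therefore keep only the part of the polytope where $C\cdot l_i\ge1/r$.

If $F_1,F_2$ are the two $(-2)$-curves, then $-2K=2l_1+2l_2+l_3+F_1+F_2$. For $5/2\le r\le3$ the truncated polytope is a simplex of volume $\frac16(1-\frac5{2r})^4$, which is the factor in Theorem 1.1.

We expect the corresponding asymptotic formula for all $r>5/2$, but we do not prove it for $r\ge8/3$. Our method has to count solutions of $g_1g_2=me^2+1$, and $r=8/3$ is the point where $m$ becomes as large as $e$.

### 1.4. Analytic tools

We attach a binary quadratic form to each point. The forms of a given *type* are permuted by a congruence group whose index is essentially at most their discriminant. At the critical zoom only finitely many types occur. Beyond it, the number of types, the discriminants and the levels are all powers of $B$.

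Counting roots of quadratic congruences by automorphic methods is classical; see [DFI]. From Grimmelt and Merikoski [GM1, GM2] we take the idea of splitting the size into three factors. Two are spent on second moments, and the third needs only some spectral gap. Absorbing an average over levels by the divisor bound is also their device.

Their estimates for $an^2+h$ assume $a$ small and $h$ positive and squarefree, so they do not cover our forms. We prove the version we need by the thickening method of Margulis and Eskin–McMullen [EM]. One of the second moments rests on the estimate behind Linnik's basic lemma [ELMV].

### 1.5. Organisation of the text

The parametrisation is in §2 and the local densities are in §3. Equidistribution on average over the types is proved in §4, using Appendix A. Theorems 1.1 and 1.2 are deduced in §5, and Theorem 1.3 is proved in §6.

### 1.6. Notation

We write $G=\mathrm{SL}_2(\mathbf R)$, $\Gamma(1)=\mathrm{SL}_2(\mathbf Z)$, and $v[g]=g^Tvg$ for a symmetric matrix $v$. Matrices carry the Euclidean norm. Each quotient $\Gamma\backslash G$ carries its invariant probability measure.

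The divisor functions are $\tau,\tau_3$, and $D_\square$ is the largest integer whose square divides $D$. Implied constants may depend on $\varepsilon$, on $r$, and on the fixed rectangle in Theorems 1.1–1.3.

## 2. Parametrisation by quadratic forms

### 2.1. Coordinates and height

As in [H3, §4.3], write
$$x=e_2g_1,\quad y=e_1f_1e_3,\quad s=e_3g_2,\quad t=e_1f_2e_2, \tag{2.1}$$
$$\gcd(x,y)=\gcd(s,t)=\gcd(g_1g_2,e_1f_1f_2)=\gcd(f_1,f_2)=1. \tag{2.2}$$
Given the first two conditions, the last two say exactly that $|e_1|=\gcd(y,t)$, $|e_2|=\gcd(x,t)$ and $|e_3|=\gcd(y,s)$. So each rational point of the torus has such coordinates, unique up to signs. Put
$$a=x-y,\qquad b=s-t,\qquad c=g_1g_2-f_1f_2e_1^2. \tag{2.3}$$
Then $w=a/y$, $z=b/t$ and $u=c/(f_1f_2e_1^2)$. On $U$ we fix the signs uniquely by requiring $a,b,f_1,f_2,g_2>0$.

When $c\neq0$, the first two equations of (2.3) are equivalent to
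$$ce_2=ag_2+bf_1e_1,\qquad ce_3=af_2e_1+bg_1. \tag{2.4}$$
The first three conditions of (2.2) amount to $\gcd(a,x)=\gcd(b,s)=\gcd(c,e_1f_1f_2)=1$.

**Definition 2.1.** A *type* is a tuple of integers $\mathbf a=(a,b,c,f_1,f_2)$ with $a,b,f_1,f_2\ge1$, $c\ne0$, and
$$\gcd(f_1,f_2)=\gcd(f_1,ac)=\gcd(f_2,bc)=1,\qquad \gcd(a,b)=\gcd(a,c)=\gcd(b,c)=:k .$$
We put $D=cf_1f_2$ and $\mathfrak d=a^2b^2D$. The type is *split* if $-D$ is a square.

Every torus point of $U(\mathbf Q)$ has a type. Indeed, a prime dividing two of $a,b,c$ divides none of the seven coordinates. By (2.4), the least of its three valuations on $a,b,c$ is then attained twice. The point lies in $M$ exactly when its type is split.

The gcd of the six sections is $|e_1e_2e_3|$ [H3, §3.2]. Hence
$$H=h\,|e_1^3e_2e_3|(f_1f_2)^2=\frac{h\sqrt{|\mathfrak d|}}{\Delta},\qquad \Delta=|wz|\,|u|^{1/2}. \tag{2.5}$$
Here $h=h(w,z)$ is the maximum of the absolute values of the sections, divided by $y^2t^2$. We have $1\le h=1+O(|w|+|z|)$ near the origin. The symmetry $w\leftrightarrow z$ preserves $H$, $h$, $\Delta$, $U$ and $M$.

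### 2.2. The forms of a given type

Let $\mathcal V_{\mathbf a}$ be the set of matrices
$$v=\begin{pmatrix}v_1&v_2\\v_2&v_3\end{pmatrix}=\begin{pmatrix}a^2f_2g_2&abf_1f_2e_1\\abf_1f_2e_1&b^2f_1g_1\end{pmatrix},$$
where $(e_1,e_2,e_3,g_1,g_2)\in\mathbf Z^5$ satisfies (2.1)–(2.3). Then
$$\det v=\mathfrak d,\qquad v_1+v_2=af_2ce_2,\qquad v_2+v_3=bf_1ce_3. \tag{2.6}$$
Put $\xi=v_2/v_1$. For $\Omega\subset\mathbf R_{>0}\times\mathbf R$, let $N_{\mathbf a}(\Omega)$ be the number of $v\in\mathcal V_{\mathbf a}$ with $(v_1,\xi)\in\Omega$.

**Lemma 2.2.** *On the set $\{0<|w|,|z|\le\frac12,\ cu>0\}$, the map*
$$\Psi_{\mathbf a}:(w,z)\longmapsto(v_1,\xi),\qquad \xi=\frac z{w(1+z)},\qquad v_1=\frac{\sqrt{|\mathfrak d|}}{|\xi|\,|u|^{1/2}},$$
*is injective, and $dv_1\,d\xi=\sqrt{|\mathfrak d|}\,dw\,dz/(2\Delta)$. A subset $A$ of this set contains exactly $N_{\mathbf a}(\Psi_{\mathbf a}(A))$ rational points of type $\mathbf a$.*

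*Proof.* We have $1+\xi=u/(w(1+z))$ and $1+\xi+\xi u=u/w$. So $(v_1,\xi)$ determines $u=\mathfrak d/(v_1\xi)^2$, then $w$ and $z$. The Jacobian follows from $\partial(u,\log|\xi|)/\partial(w,z)=u/(wz)$.

The matrix of a point of type $\mathbf a$ has coordinates $\Psi_{\mathbf a}(w,z)$, by direct substitution. Conversely, let $v\in\mathcal V_{\mathbf a}$ have these coordinates. Then
$$v_1v_3=v_2^2(1+u),\qquad v_1+v_2=v_1(1+\xi),\qquad v_2+v_3=v_2u/w .$$
So all seven coordinates are non-zero, and (2.6) gives
$$\frac xy=\frac{(v_1+v_2)v_3}{v_2(v_2+v_3)}=1+w,\qquad \frac{xs}{yt}=\frac{v_1v_3}{v_2^2}=1+u .\qquad\square$$

### 2.3. Symmetries

Let $\mathbf p_1,\mathbf p_2,\mathbf p_3$ be the column vectors $(1,0),(0,1),(1,1)$. Their common stabiliser, as points of the projective lines modulo $a^2f_2$, $b^2f_1$ and $c$ respectively, is
$$\Gamma_{\mathbf a}=\{\gamma\in\Gamma(1):\ a^2f_2\mid\gamma_{21},\ \ b^2f_1\mid\gamma_{12},\ \ c\mid\gamma_{11}+\gamma_{12}-\gamma_{21}-\gamma_{22}\}.$$
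It is a congruence subgroup of index $\ll|\mathfrak d|^{1+\varepsilon}$.

**Lemma 2.3.** *The set $\mathcal V_{\mathbf a}$ is stable under $\Gamma_{\mathbf a}$.*

*Proof.* Define $e_i',g_i'$ from $v'=v[\gamma]$ by the formulae for the entries and (2.6). They satisfy (2.3). Expanding $v'$ shows that $g_1',g_2',e_1'$ are integers with
$$g_1'\equiv\gamma_{22}^2g_1,\qquad g_2'\equiv\gamma_{11}^2g_2,\qquad e_1'\equiv e_1\pmod{ab}.$$
Here we used $\gamma_{11}\gamma_{22}\equiv1\pmod{ab}$.

Write $\gamma\mathbf p_1=\gamma_{11}\mathbf p_1+a^2f_2n\,\mathbf p_2$ and $\gamma\mathbf p_3=\lambda\mathbf p_3+cm\,\mathbf p_1$, where $\lambda=\gamma_{22}+a^2f_2n$. Since $af_2ce_2'=(\gamma\mathbf p_1)^Tv\,\gamma\mathbf p_3$,
$$e_2'=\gamma_{11}\lambda e_2+a\big(\gamma_{11}mg_2+n\lambda bf_1e_3+nmv_2\big).$$
So $e_2'$ is an integer congruent to $e_2$ modulo $a$. Symmetrically, $e_3'$ is an integer congruent to $e_3$ modulo $b$. This gives $\gcd(a,x')=\gcd(b,s')=1$.

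Finally let $p\mid c$. If $p\mid ab$, then $e_1'\equiv e_1\not\equiv0\pmod p$. Otherwise (2.6) gives $v_1'\equiv-v_2'\equiv v_3'\pmod p$. As $v\not\equiv0$ we have $v'\not\equiv0$, so again $p\nmid e_1'$. $\square$

## 3. Local densities

In this section $s$ is a complex variable and $q=1/p$.

### 3.1. Definition and mean order

For a type $\mathbf a$, and $p^j\Vert k$, put
$$\sigma_p=\begin{cases}
1+\big(\frac{-D}p\big)q& p\nmid2\mathfrak d,\\
\frac32,\ 1,\ \frac34& p=2\nmid\mathfrak d,\ \text{as }-D\equiv1\ (8),\ 5\ (8),\ 3\ (4),\\
1-q& p\mid D,\ p\nmid ab,\\
p^j(1-q)(1-2q)& p\mid k,\ p\nmid abc/k^3,\\
p^j(1-q)^2& p\mid ab\text{ otherwise.}
\end{cases}\tag{3.1}$$
If $\mathbf a$ is not split, let $\sigma(\mathbf a)=\prod_p\sigma_p$; this is $\ll k|\mathfrak d|^\varepsilon$. If $\mathbf a$ is split, let $\sigma^*(\mathbf a)=\prod_p(1-q)\sigma_p$. Define
$$\mathcal E^\pm(y)=\frac12\sum_{\substack{\mathbf a\text{ not split}\\ \pm c>0,\ |\mathfrak d|\le y^2}}\frac{\sigma(\mathbf a)}{\sqrt{|D|}},\qquad
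\mathcal E^*(y)=\frac1{10}\sum_{\substack{\mathbf a\text{ split}\\|\mathfrak d|\le y^2}}\frac{\sigma^*(\mathbf a)}{\sqrt{|D|}}. \tag{3.2}$$
For example $\mathcal E^+(1)=3/(4\pi)$ and $\mathcal E^*(1)=3/(5\pi^2)$. We also put $\kappa_{\mathbf a}=\sigma(\mathbf a)/(ab|D|)$ and $\kappa_{\mathbf a}^*=\sigma^*(\mathbf a)/(ab|D|)$.

**Lemma 3.1.** *Fix $\mathbf a$ and let $J_0=[0,b^2f_1|c|)$. As $X\to\infty$,*
$$N_{\mathbf a}((0,X]\times J_0)=\begin{cases}\kappa_{\mathbf a}|J_0|X+o(X)&\text{if $\mathbf a$ is not split,}\\ \kappa^*_{\mathbf a}|J_0|X\log X+O_{\mathbf a}(X)&\text{if $\mathbf a$ is split.}\end{cases}$$

*Proof.* Fix $g_2=g$. Then $e_1$ determines $g_1,e_2,e_3$. Their integrality and (2.2) depend only on $e_1$ modulo $abcg$, and $\xi\in J_0$ means $0\le e_1<ab|c|g$. Let $|cg|_p\,\nu_p(g)$ be the measure of the set of $e_1\in\mathbf Z_p$ that satisfy these conditions at $p$. The count equals
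$$ab\sum_{g\le X/(a^2f_2)}\nu(g),\qquad \nu(g)=\prod_p\nu_p(g).$$

If $p\nmid abc$, then $\nu_p(g)$ is the number of roots of $f_1f_2e^2+c$ modulo $p^{v_p(g)}$.

If $p\mid a$ and $p\nmid bc$, the condition is that $e_1$ and $g_1$ be units, by (2.4). Almost every unit $e_1$ satisfies it for exactly one value of $v_p(g)$. Hence $\sum_i\nu_p(p^i)q^i=1-q$.

If $p\mid bc$, then $g$ must be a unit. Then $g_1$ is integral, and $e_3=(b+e_1f_2e_2)/g$ is integral whenever $e_2$ is. There are three cases.

- If $p\nmid c$, we need $e_1$ to be a unit, and $\nu_p(g)=1-q$.
- If $p\nmid b$, we need $bf_1e_1\equiv-ag\pmod c$, and $\nu_p(g)=1$.
- If $p\mid k$, we need $e_1$ and $(ag+bf_1e_1)/c$ to be units. This gives $\nu_p(g)=p^j(1-2q)$ if $p\nmid abc/k^3$, and $p^j(1-q)$ otherwise.

In all cases $\nu_p(g)$ depends only on $v_p(g)$, and $(1-q)\sum_i\nu_p(p^i)q^i=\sigma_p$. Moreover $\sum\nu(g)g^{-s}$ is $\zeta(s)L\big(s,(\frac{-4\mathfrak d}\cdot)\big)$ times a series that converges absolutely for $\Re s>1/2$. The lemma follows. $\square$

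### 3.2. Growth of the step functions

**Proposition 3.2.** *There are $\eta>0$ and polynomials $P^\pm$ of degree $4$, with leading coefficient $\mathfrak S/6$, such that $\mathcal E^\pm(y)=yP^\pm(\log y)+O(y^{1-\eta})$ for all $y>0$.*

We use the standard Tauberian theorem [CT, Appendice A]. Suppose that a Dirichlet series $\mathcal Z(s)$ has non-negative coefficients and converges for $\Re s>1$. Suppose that it continues to $\Re s>0.99$ with polynomial growth and no pole but $s=1$. Then its summatory function is $\operatorname{Res}_{s=1}\mathcal Z(s)x^s/s+O(x^{1-\eta})$ for some $\eta>0$.

**Lemma 3.3.** *For odd $p$ let $\alpha_p,\beta_p,\gamma_p$ be holomorphic in $\Re s>0.99$, with*
$$\alpha_p=1+O(p^{-1.9}),\qquad\beta_p=p^{-1}+O(p^{-1.9}),\qquad\gamma_p=3p^{-s}+O(p^{-1.9}).$$
*Let $\varsigma\in\{\pm1,\pm2\}$ and let $\psi$ be a character modulo $8$. With $d$ running over the odd squarefree positive integers such that $\varsigma d\neq1$, the function*
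$$\sum_d\psi(d)\prod_{p\mid d}\gamma_p\prod_{p\nmid2d}\Big(\alpha_p+\beta_p\Big(\frac{\varsigma d}p\Big)\Big)-\prod_{p>2}\big(\alpha_p+\psi(p)\gamma_p\big)$$
*extends holomorphically from $\Re s>1$ to $\Re s>0.99$, where it is $O(|s|)$.*

*Proof.* The sum is $\sum_d\sum_n\psi(d)\lambda(d,n)(\frac{\varsigma d}n)$, where $\lambda$ is supported on squarefree $2dn$ and
$$\lambda(d,n)=\prod_{p\mid d}\gamma_p\prod_{p\mid n}\beta_p\prod_{p\nmid2dn}\alpha_p .$$
Comparing Euler factors, for odd $d,n$ we can write
$$\lambda(d,n)=\sum_{d_1d_2=d}\ \sum_{n_1n_2=n}\frac{\tau_3(d_1)}{d_1^sn_1}\lambda'(d_2,n_2),\qquad\sum_{d,n}|\lambda'(d,n)|(dn)^{1/3}\ll1 .$$
The terms with $n=1$ give the Euler product, apart from the bounded term $\varsigma d=1$.

For fixed $d$, the Pólya–Vinogradov inequality gives, for all $x>0$,
$$\sum_{n_1>x}\Big(\frac{4\varsigma d}{n_1}\Big)\frac1{n_1}\ll\Big(\frac{\sqrt d}x\Big)^{1/3}\log2d .$$
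Take $x=d^{3/5}/n_2$. The terms with $n>d^{3/5}$ then contribute
$$\ll\sum_{d_1,d_2,n_2}\tau_3(d_1)d_1^{-0.99-1/30+\varepsilon}|\lambda'(d_2,n_2)|n_2^{1/3}\ll1 .$$

For fixed odd squarefree $n>1$, the character $\chi=\psi\cdot(\frac\cdot n)$ is non-principal. Applying Pólya–Vinogradov to the largest of the three factors gives $\sum_{d_1\le x}\tau_3(d_1)\chi(d_1)\ll x^{2/3}n^{1/2+\varepsilon}$. Hence
$$\sum_{d_1\ge x}\tau_3(d_1)\chi(d_1)d_1^{-s}\ll|s|\,n^{1/2+\varepsilon}x^{-0.32}.$$
Take $x=n^{5/3}/d_2$. Summed over $d$ first, the terms with $1<n\le d^{3/5}$ contribute
$$\ll|s|\sum_{n_1,n_2,d_2} n_1^{-1-1/30+\varepsilon}|\lambda'(d_2,n_2)|d_2^{1/3}\ll|s| .$$
This rearrangement is justified by absolute convergence for $\Re s>1$. The resulting series converge locally uniformly for $\Re s>0.99$. $\square$

*Proof of Proposition 3.2.* Let $\mathcal Z(s)=\sum ab\,\sigma(\mathbf a)|\mathfrak d|^{-s}$, summed over the non-split types with $\pm c>0$. The conditions defining a type are local. Sum $p^{v_p(ab)}\sigma_p\,p^{-sv_p(\mathfrak d)}$ over the allowed valuations at $p$ with $p\mid\mathfrak d$. With $t=p^{-s}$, the result is
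$$\Lambda_p=3(1-q)F+2(1-q)^2A(1+F)+(1-q)K\big(1-2q+(1-q)(2A+F)\big),$$
$$F=\frac t{1-t},\qquad A=\frac{pt^2}{1-pt^2},\qquad K=\frac{p^3t^5}{1-p^3t^5}.$$
At $s=1$ this gives $1+\Lambda_p=1+5q+q^2$. For $\Re s>0.99$, the even and odd parts of $\Lambda_p$ in $t$ satisfy
$$\Lambda_p^{\rm ev}=2p^{1-2s}+O(p^{-1.9}),\qquad\Lambda_p^{\rm odd}=3p^{-s}+O(p^{-1.9}).$$

Group the types by the squarefree part $\varsigma d$ of $-\mathfrak d$. Then $\mathcal Z(s)/\zeta(2s-1)^2$ is a combination of the sums in Lemma 3.3, with
$$(\alpha_p,\beta_p,\gamma_p)=(1-p^{1-2s})^2\,\big(1+\Lambda_p^{\rm ev},\ q,\ \Lambda_p^{\rm odd}\big).$$
The coefficients come from the factor at $2$ and are bounded and holomorphic. The second line of (3.1) has mean $1$ over the odd classes modulo $8$. So the coefficients of the principal character add up to $(1-2^{1-2s})^2(1+\Lambda_2)$.

The Euler product in Lemma 3.3 is $L(s,\psi)^3$ times a bounded holomorphic function. Therefore the Tauberian theorem applies, and $\mathcal Z(s)\sim\frac14\mathfrak S(s-1)^{-5}$ at $s=1$. The summatory function has leading term $\frac1{96}\mathfrak S\,x(\log x)^4$.

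Since $\mathcal E^\pm(y)=\frac12\sum_{|\mathfrak d|\le y^2}ab\,\sigma(\mathbf a)|\mathfrak d|^{-1/2}$, partial summation gives the result for $y\ge1$. For $y<1$ it is trivial. $\square$

## 4. Equidistribution on average over the types

**Proposition 4.1.** *Let $R\ge1$ and $X\ge R^4$, and put $\mathcal B_{\mathbf a}=[R^3\sqrt{|\mathfrak d|},X]\times[-2,2]$. Then*
$$\sum_{\substack{\mathbf a\text{ not split}\\|\mathfrak d|\le R^2}}\ \sup_{I\times J\subset\mathcal B_{\mathbf a}}\big|N_{\mathbf a}(I\times J)-\kappa_{\mathbf a}|I||J|\big|\ll X^{1+\varepsilon}\Big(\frac{R^4}X\Big)^{1/25},$$
*where $I$ and $J$ run over intervals.*

Proposition A.1 reduces this to two second moments, which we estimate first.

### 4.1. Pairs of forms

We use the following result [ELMV, Proposition 3.4]. Fix a non-degenerate integral ternary quadratic form. Up to its integral automorphisms, the number of its representations of a non-degenerate integral binary form $a_1x^2+a_2xy+a_3y^2$ is
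$$\ll\gcd(a_1,a_2,a_3)_\square\,\max|a_i|^\varepsilon. \tag{4.1}$$
We apply it to the determinant on integral symmetric matrices. The image of $\Gamma(1)$ has finite index in the automorphism group of this form.

**Lemma 4.2.** *Let $\mathbf a$ be non-split, and put $\Theta_Y(g)=\#\{v\in\mathcal V_{\mathbf a}:\|v[g]\|\le Y\sqrt{|\mathfrak d|}\}$. For $Y\ge\sqrt{|D|}$,*
$$\|\Theta_Y\|_{L^2(\Gamma_{\mathbf a}\backslash G)}\ll kD_\square^{1/2}|D|^{-1/2}Y^{1+\varepsilon}.$$

*Proof.* Write $v=ab\,S[g_0]$, where
$$S=\begin{pmatrix}f_2g_2&f_1f_2e_1\\f_1f_2e_1&f_1g_1\end{pmatrix},\qquad g_0=\operatorname{diag}\big(\sqrt{a/b},\sqrt{b/a}\big).$$
The matrix $S$ has determinant $D$, and its entries are coprime by (2.2). It kills $\mathbf p_1$ modulo $f_2$ and $\mathbf p_2$ modulo $f_1$. By (2.4) it kills $(a/k,b/k)$ modulo $c/k$. So $S\mathbf p\equiv0\pmod N$, where $N=|D|/k$ and $\mathbf p\in\mathbf P^1(\mathbf Z/N)$ depends only on $\mathbf a$.

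Put $W=Y\sqrt{|D|}\ge|D|$. Let $\theta_{\mathbf p}(g)$ count all primitive integral symmetric $S$ with $\det S=D$, $S\mathbf p\equiv0\pmod N$ and $\|S[g]\|\le W$. Then $\Theta_Y(g)\le\theta_{\mathbf p}(g_0g)$.

The element $g_0$ commensurates $\Gamma(1)$, and mean values are unchanged on passing to subgroups of finite index. Also $\Gamma(1)$ is transitive on $\mathbf P^1(\mathbf Z/N)$. Hence
$$\|\Theta_Y\|^2\le\frac1N\int_{\Gamma(1)\backslash G}\ \sum_{\mathbf p\in\mathbf P^1(\mathbf Z/N)}\theta_{\mathbf p}(g)^2\,dg. \tag{4.2}$$
A primitive $S$ has elementary divisors $1,|D|$, so it kills only one $\mathbf p$. The integrand therefore counts each pair $(S,S')$ at most once, and $N$ divides both $j_\pm=\det(S\pm S')$.

Let $\langle\cdot,\cdot\rangle$ be the bilinear form attached to $\det$. The map $g\mapsto\mathbf x=(gg^T)^{-1}$ identifies $G/\mathrm{SO}(2)$ with the hyperbolic plane. Since $\operatorname{tr}S[g]=2\langle S,\mathbf x\rangle$, the bound $\|S[g]\|\le W$ implies $\langle S,\mathbf x\rangle\ll W$.

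*Pairs with $S'=\pm S$.* If $D>0$, the last condition defines a disc of area $\ll W/\sqrt{|D|}$. If $D<0$, it defines a collar about a closed geodesic, with area $\ll W/\sqrt{|D|}$ per unit length. By Dirichlet's class number formula, the number of classes, respectively the total length of the geodesics, is $\ll|D|^{1/2+\varepsilon}$. These pairs contribute $\ll W^{1+\varepsilon}$ to the integral.

*Pairs with $S'\ne\pm S$.* The vectors $S+S'$ and $S-S'$ are orthogonal. If one of them were isotropic, it would be orthogonal to $S$. Then $S$ would have a rational zero, and $-D$ would be a square. Hence $j_+j_-\neq0$.

The binary form $\det(xS+yS')=Dx^2+(j_+-2D)xy+Dy^2$ has discriminant $-j_+j_-$, and $j_+\ll W^2$. By (4.1), each value of $j_+$ gives $\ll D_\square W^\varepsilon$ orbits of pairs.

Complete $S\pm S'$ to an orthogonal basis, and normalise it so that the hyperbolic plane is $x_0^2-x_1^2-x_2^2=1$, $x_0>0$. One coordinate of $\mathbf x$ is then $\ll W/\sqrt{|j_+|}$ and another is $\ll W$. Since $|x_1|,|x_2|\le x_0$, we may assume these are $x_1$ and $x_2$. The area element is $dx_1dx_2/x_0$, so each orbit contributes $\ll W^{1+\varepsilon}/\sqrt{|j_+|}$. Summing over the multiples $j_+$ of $N$ gives $\ll D_\square W^{2+\varepsilon}/N$.

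Since $W\ge N$, the right side of (4.2) is $\ll D_\square W^{2+\varepsilon}/N^2$, as required. $\square$

### 4.2. Elements of the groups

**Lemma 4.3.** *Fix $C\ge1$ and put*
$$\Phi_{\mathbf a}^2=\frac{[\Gamma(1):\Gamma_{\mathbf a}]}{R^2}\sum_{\gamma\in\Gamma_{\mathbf a},\ \|\gamma\|\le CR^2}\frac1{\|\gamma\|}.$$
*Then $\sum_{|\mathfrak d|\le R^2}\Phi_{\mathbf a}^2/(ab|D|)\ll R^\varepsilon$.*

*Proof.* Fix $a,b,f_1,f_2$ and put $n=a^2b^2f_1f_2$. We sum the inner sum over $0<|c|\le R^2/n$.

If one of $\gamma_{21}$, $\gamma_{12}$, $\gamma_{11}+\gamma_{12}-\gamma_{21}-\gamma_{22}$ vanishes, then $\gamma$ lies in the stabiliser of one of the three cusps $\mathbf p_i$. Such elements contribute $O(\log2R)$ for each $c$.

Any other $\gamma$ occurs for $\ll R^\varepsilon$ values of $c$. Among those of norm at most $Y$, there are $\ll Y^2/n$ choices of $(\gamma_{12},\gamma_{21})$. Each gives $\ll Y^\varepsilon$ matrices, because $\gamma_{11}\gamma_{22}=1+\gamma_{12}\gamma_{21}$. The exception $\gamma_{12}\gamma_{21}=-1$ forces $n=1$ and gives $O(Y)$ matrices.

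So the sum over $c$ is $\ll R^{2+\varepsilon}/n$. As the index is $\ll R^\varepsilon a^2b^2|D|$, the total is $\ll R^\varepsilon\sum1/(abf_1f_2)\ll R^\varepsilon$. $\square$

### 4.3. Proof of Proposition 4.1

By Lemmas 2.3 and 4.2, Proposition A.1 applies to $|\mathfrak d|^{-1/2}\mathcal V_{\mathbf a}$ and $\Gamma_{\mathbf a}$.

We first identify its main term. Fix $\mathbf a$, take $X_1=X_2=1$ and let $X_0\to\infty$. This gives $N_{\mathbf a}((0,X]\times J)=\kappa|J|X+o(X)$ for some $\kappa$ and every interval $J\subset[-2,2]$. Acting on $\mathcal V_{\mathbf a}$ by an integral upper unipotent matrix translates $\xi$, conjugates the group, and leaves $\kappa$ unchanged. So the formula holds for every bounded $J$, and Lemma 3.1 gives $\kappa=\kappa_{\mathbf a}$.

Now let $I\subset[X',2X']$ with $R^3\sqrt{|\mathfrak d|}\le X'\le X$. Take
$$X_1=R^2,\qquad X_2=R,\qquad X_0=\frac{X'}{R^3\sqrt{|\mathfrak d|}}\ge\max\Big(1,\frac{X'}{R^4}\Big).$$
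Proposition A.1 and Lemma 4.2 bound the error by
$$\ll R^\varepsilon X'\Big(\frac{R^4}{X'}\Big)^{1/25}\frac{kD_\square^{1/2}\Phi_{\mathbf a}}{ab|D|}.$$
Summing over dyadic $X'$ gives the same bound, with $X$ in place of $X'$, for every $I$. Since $k$ divides $a$, $b$ and $D$,
$$\sum_{|\mathfrak d|\le R^2}\frac{k^2D_\square}{ab|D|}\ll R^\varepsilon\sum_{0<|D|\le R^2}\frac{D_\square}{|D|}\ll R^\varepsilon .$$
The Cauchy–Schwarz inequality and Lemma 4.3 finish the proof. $\square$

## 5. Counting the approximants

### 5.1. A uniform formula

**Theorem 5.1.** *Let $B\ge1$ and $T\ge2B^{3/8}$. Uniformly for rectangles $\Pi\subset[-1/T,1/T]^2$, and with $\pm$ the sign of $u$,*
$$\#\{P\in V:H(P)\le B,\ \varrho(P)\in\Pi\}=\iint_\Pi\frac{\mathcal E^\pm(B\Delta/h)}\Delta\,dw\,dz+O_\varepsilon\bigg(\frac{B^{1+\varepsilon}}{T^2}\Big(\frac{B^3}{T^8}\Big)^{1/50}\bigg).$$

*Proof.* By symmetry it suffices to treat the part $\Pi'$ of $\Pi$ where $|z|\le|w|$, or where $|z|<|w|$. Put
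$$R=2BT^{-5/2},\qquad X=2BT^{-2},\qquad\text{so that}\qquad R^4/X=8B^3/T^8\le1/32 .$$
We have $|u|\le3/T$. By (2.5), only types with $|\mathfrak d|\le R^2$ occur on either side, so we may assume $R\ge1$.

Let $\Omega_{\mathbf a}$ be the image under $\Psi_{\mathbf a}$ of the part of $\Pi'$ where $cu>0$ and $h\sqrt{|\mathfrak d|}\le B\Delta$. By Lemma 2.2, the count is $\sum N_{\mathbf a}(\Omega_{\mathbf a})$ and the integral is $\sum\kappa_{\mathbf a}|\Omega_{\mathbf a}|$, both summed over non-split types. On $\Omega_{\mathbf a}$ we have $|\xi|\le2$ and
$$R^3\sqrt{|\mathfrak d|}\le\tfrac14\sqrt{T|\mathfrak d|}\le v_1=w^2(1+z)\sqrt{|\mathfrak d|}/\Delta\le X .$$
Thus $\Omega_{\mathbf a}\subset\mathcal B_{\mathbf a}$.

Cut $\mathcal B_{\mathbf a}$ into an $L\times L$ grid. The set $\Omega_{\mathbf a}$ is semi-algebraic of bounded complexity. So its boundary lies on a curve of bounded degree and meets $O(L)$ cells. Merging cells column by column, we enclose $\Omega_{\mathbf a}$ between two disjoint unions of $O(L)$ rectangles whose areas differ by $O(X/L)$.

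Since $\sum\kappa_{\mathbf a}\ll R^\varepsilon$, Proposition 4.1 bounds the total error by
$$X^{1+\varepsilon}\big(L^{-1}+L(R^4/X)^{1/25}\big).$$
Choose $L\asymp(X/R^4)^{1/50}$. $\square$

### 5.2. Theorems 1.1 and 1.2 outside the thin set

Put $\lambda=B^{-1/r}$ and apply Theorem 5.1 to $\lambda\Pi$, with $T\asymp1/\lambda$. The error saves a power of $B$ when $r<8/3$. It is $O(B^{1/5-1/250+\varepsilon})$ when $r=5/2$. In the main term,
$$\Delta(\lambda w,\lambda z)=\lambda^{5/2}|wz|\,|w+z+\lambda wz|^{1/2},\qquad h(\lambda w,\lambda z)=1+O(\lambda).$$

If $r=5/2$, only finitely many jumps of $\mathcal E^\pm$ occur, and $\Delta_0\gg1$ wherever the integrand is non-zero. Replacing $B\Delta$ by $\Delta_0$ and $h$ by $1$ therefore costs $O(\lambda B^{1/5})$. This proves the first formula of Theorem 1.2.

If $r>5/2$, insert Proposition 3.2, in which we may take $\eta<1/2$. Its error term contributes $O\big(B\lambda^2(B\lambda^{5/2})^{-\eta}\big)$. The strip $|w+z|\le\lambda^{1/2}$ contributes $O(B^{1+\varepsilon}\lambda^{5/2})$. Outside it, $\Delta=\lambda^{5/2}\Delta_0(1+O(\lambda^{1/2}))$, and $u$ has the sign of $w+z$. This proves the first formula of Theorem 1.1, with
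$$\mathcal P_\Pi(\ell)=\iint_\Pi P^\pm(\ell+\log\Delta_0)\,dw\,dz .$$

### 5.3. The thin set at the critical zoom

The next lemma is a variant, with congruence conditions, of the equidistribution of the roots of a reducible quadratic [MS].

**Lemma 5.2.** *Fix a split type and a bounded interval. Uniformly for its subintervals $J$ and for $X\ge1$,*
$$N_{\mathbf a}((0,X]\times J)=\kappa^*_{\mathbf a}|J|X\log X+O(X).$$

*Proof.* Write $-\mathfrak d=d^2$. The form $v$ factors as $\iota(n_1x-m_1y)(n_2x-m_2y)$, with $(m_i,n_i)$ primitive, $n_i>0$, and $\iota|m_1n_2-m_2n_1|=2|d|$. Only $O(1)$ of the forms counted have $n_1=n_2$. We classify the others by the zero $(m,n)$ with the smaller $n$. Thus $\iota n^2<v_1\le X$ and $\xi=-m/n+O(n^{-2})$.

Complete $(m,n)$ to $\gamma=\begin{pmatrix}m&m'\\n&n'\end{pmatrix}\in\Gamma(1)$ with $0\le n'<n$. The forms with this zero are given by
$$v[\gamma]=\begin{pmatrix}0&\pm d\\\pm d&j\end{pmatrix},\qquad v_1=(j+O(1))n^2 .$$

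Membership in $\mathcal V_{\mathbf a}$ is a congruence condition to a fixed modulus $q_0$. Let $\beta(m,n)$ be the density of the admissible $j$, summed over both signs. Two matrices $\gamma$ with congruent first columns differ modulo $q_0$ by a unipotent factor, which only translates $j$. So $\beta(m,n)$ depends only on $(m,n)$ modulo $q_0$.

Each $(m,n)$ with $n\le\sqrt X$ accounts for $\beta(m,n)X/n^2+O(1)$ forms. For each $n$, the endpoints of $J$ affect $O(1)$ values of $m$. By Möbius inversion,
$$\sum_{-m/n\in J,\ \gcd(m,n)=1}\beta(m,n)=|J|\,n\,\beta^*(n)+O(\tau(n)),$$
with $\beta^*$ independent of $J$. The count is therefore $|J|X\sum_{n\le\sqrt X}\beta^*(n)/n+O(X)$. Taking $J=J_0$ and comparing with Lemma 3.1 evaluates the sum. $\square$

At $r=5/2$ only finitely many split types occur. Repeat the proof of Theorem 5.1 with Lemma 5.2 and $L\asymp\sqrt{\log X}$. This gives
$$N_{\mathbf a}(\Omega_{\mathbf a})=\kappa^*_{\mathbf a}|\Omega_{\mathbf a}|\log X+O\big(X\sqrt{\log X}\big).$$
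As $\log X=\frac15\log B+O(1)$, the second formula of Theorem 1.2 follows as in §5.2.

### 5.4. The thin set beyond the critical zoom

We need two facts. First, for $\theta\ne0$, the spacing of reduced fractions gives
$$\#\{(n_1,n_2)\text{ coprime}:\ |n_1n_2|\le Y,\ n_1/n_2=\theta(1+O(1/T))\}\ll1+Y/T. \tag{5.1}$$
Second, Shiu's theorem [Sh] gives, for $j=1,2$, $\gcd(l,q)=1$, $x^\eta\le y\le x$ and $q\le y^{1-\eta}$,
$$\sum_{x-y<n\le x,\ n\equiv l\ (q)}\tau(n)^j\ll_\eta\frac yq(\log x)^{2^j-1}. \tag{5.2}$$

The following proposition completes the proof of Theorem 1.1.

**Proposition 5.3.** *For $5/2<r<3$ we have $\delta_{M,Q,B,r}(\Pi)\ll B^{1-2/r}(\log B)^3$.*

*Proof.* Take $T\asymp B^{1/r}$ with $|w|,|z|\le1/T$. Put $R=2BT^{-5/2}$ and $m=f_1f_2$. For a split type, $m=m_1^2$ and $c=-c_1^2$ with $\gcd(m_1,c_1)=1$.

*Points with $|e_2e_3|\ge T|D|^{-1/3}$.* Fix $c,f_1,f_2,e_1$. There are at most $\tau(m_1|e_1|-c_1)\,\tau(m_1|e_1|+c_1)$ pairs $(g_1,g_2)$. Apply (5.1) to $e_2/e_3=(1+w)e_1f_1/g_1$, with $Y=B/(|e_1|^3m^2)$. It leaves $\ll|D|^{1/3}Y/T$ pairs $(e_2,e_3)$.

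Moreover $|e_1|\ge E:=(T|c|/3m)^{1/2}\gg B^{3/r-1}$. So (5.2) applies on dyadic ranges of $e_1$, after the Cauchy–Schwarz inequality. These points number
$$\ll\sum_{c,f_1,f_2}\frac{|D|^{1/3}B(\log B)^3}{Tm^2E^2}\ll\frac{B(\log B)^3}{T^2}\sum_{n\ge1}\frac{\tau_3(n^2)}{n^{4/3}}\ll\frac{B(\log B)^3}{T^2}.$$

*The other points.* From $ab=|wz|\,|c/u|\,|e_2e_3|$ we get $|u|\le|D|^{2/3}/(Tab)$. Then (2.5) gives $ab\le R^{2/3}$. By symmetry we may assume $|e_3|\le T^{1/2}|D|^{-1/6}$. Equations (2.3) and (2.4) yield
$$g_1(af_2e_2+bf_1e_3)=cf_1e_3^2+a^2f_2 .$$
The bracket equals $yt(w+z)/e_1$. If it vanished, then $|u|\le T^{-2}$ and $H\ge T^3>B$. So the type and $e_3$ leave $\ll B^\varepsilon$ choices of $g_1$, and then (2.4) determines the point. Writing $|D|=n^2$, these points number
$$\ll B^\varepsilon T^{1/2}\sum_{ab\le R^{2/3}}\ \sum_{n\le R/(ab)}n^{-1/3}\ll B^\varepsilon T^{1/2}R^{8/9}\ll\frac{B^{1+\varepsilon}}{T^2}R^{-1/9}.$$
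This is acceptable because $R$ is a positive power of $B$. $\square$

## 6. Weaker zooms

We prove Theorem 1.3. In this section $T=B^{1/r}$ and $m=f_1f_2$. We take all seven coordinates positive, so $a$ and $b$ may have either sign.

### 6.1. Lower bound

Choose disjoint compact intervals $I_1,I_2$ of positive length, not containing $0$, such that $Tw\in I_1$ and $Tu\in I_2$ imply $(Tw,Tz)\in\Pi$ for large $T$. Let $\eta>0$ be small in terms of $r$. Choose successively:

- $c,f_1,f_2$ with $D$ odd, squarefree and of the sign of $I_2$, and with $1<|D|\le T^\eta$;
- $g_2\in[T^{1/2-4\eta},T^{1/2-3\eta}]$ prime to $2D$;
- $e_1$ prime to $c$, with $Tc/(me_1^2)\in I_2$ and $g_1=(me_1^2+c)/g_2\in\mathbf Z$.

Then $e_1\asymp E=(T|c|/m)^{1/2}$. Put $n=e_1mg_1g_2$ and $Y=B/(e_1^3m^2)$. Every coprime pair $(e_2,e_3)$ with
$$\gcd(e_2e_3,n)=1,\qquad Tw\in I_1,\qquad 4e_1f_1e_3^2\le Yg_1$$
gives a point of $V$ of height at most $B$.

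The real conditions define a triangle of area $\asymp Y/T=T^{r-5/2+O(\eta)}$. The integral linear map $(e_2,e_3)\mapsto(a,b)$ has determinant $c$. It sends this triangle to one of diameter $\ll K=T^{(r-5/2)/2+O(\eta)}$.

Counting in the image, a sublattice of $d\mathbf Z^2$ contributes its expected number of points with error $O(K/d)$, and only $d\ll K$ occur. Möbius inversion therefore gives $\gg(\varphi(n)/n)^2Y/T$ pairs.

Let $\nu(g_2)$ be the number of roots of $me^2+c$ modulo $g_2$. The variable $e_1$ runs through $\varphi(|c|)\nu(g_2)$ classes modulo $cg_2$, with $\asymp E/|cg_2|\gg T^\eta$ values in each. A prime $p\nmid Dg_2$ divides $e_1g_1$ for at most three classes modulo $p$. So $\sum1/p$, taken over such prime divisors, has bounded mean. Hence $\varphi(n)/n\gg\varphi(|D|g_2)/(|D|g_2)$ for at least half of the $e_1$.

With $d=|D|$, the number of points is thus
$$\gg\frac B{T^2}\sum_{1<d\le T^\eta}\frac{\mu^2(2d)\tau_3(d)}d\Big(\frac{\varphi(d)}d\Big)^3\sum_{g_2}\frac{\nu(g_2)}{g_2}\Big(\frac{\varphi(g_2)}{g_2}\Big)^2 .$$

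Let $\chi=(\frac{-4D}\cdot)$. The function $\nu(g)(\varphi(g)/g)^2$, restricted to $\gcd(g,2D)=1$, is a convolution $1*\chi*\lambda$. Here $\sum|\lambda(l)|l^{-2/3}\ll d^\varepsilon$ and $\sum\lambda(l)/l\gg\varphi(d)/d$. Also
$$\sum_{l\le x}(1*\chi)(l)=L(1,\chi)x+O(d\sqrt x),\qquad L(1,\chi)\gg d^{-1/2}.$$
So the inner sum is $\gg L(1,\chi)(\varphi(d)/d)\log T$.

Finally apply Lemma 3.3 with $\alpha_p=1$, $\beta_p=1/p$ and $\gamma_p=3p^{-s}(1-1/p)^4$. The series has a triple pole at $s=1$, so the Tauberian theorem shows that the remaining sum over $d$ is $\gg(\log T)^3$. $\square$

### 6.2. Upper bound

Let $r\ge4$. The product of the seven coordinates is $\asymp H$. Consider the pairs $(g_1,f_1)$, $(g_2,f_2)$, $(e_2,e_3)$. For the $i$-th pair let $Y_i$ be $B$ divided by the product of the other five coordinates. Once those five are fixed, (5.1) leaves $\ll1+Y_i/T$ choices for the pair.

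We have $Y_1Y_2\gg(e_1m)^2$ and $Y_3\gg T^4/(e_1m)^3$. So every point has some $Y_i\gg T$. The count is therefore $\ll(B/T)(\Sigma+\Sigma')$, where
$$\Sigma=\sum_{\substack{x,y\le B,\ \gcd(x,y)=1\\0<|x-y|\ll y/T}}\frac{\tau(x)\tau_3(y)}{xy},\qquad
\Sigma'=\sum_{\substack{e,f_1,f_2\le B,\ \gcd(c,me)=1\\0<|c|\ll me^2/T}}\frac{\tau(me^2+c)}{e^3m^2}.$$
We show that both sums are $\ll(\log B)^4/T$. For $\Sigma$, fix $x-y$ and the two smaller factors of $y$, and apply (5.2) on dyadic ranges.

For $\Sigma'$ there are $O(\log^3B)$ dyadic boxes $e\asymp E$, $f_i\asymp F_i$, $|c|\ll C=E^2F_1F_2/T$. It suffices to show that $\tau(me^2+c)$ sums to $O(EK\log B)$ on each, where $K=CF_1F_2$. If one of $C,F_1,F_2$ exceeds $T^{1/10}$, this is (5.2) in the corresponding variable.

Otherwise $E\gg T^{2/5}$, and we use [ET, Theorem 7.1]. It concerns a polynomial $f$ of bounded degree, with non-negative integer coefficients of size $N^{O(1)}$, whose number of roots $\nu_f$ is bounded on prime powers. It states that
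$$\sum_{n\le N}\tau(f(n))\ll N\sum_{g\le N}\nu_f(g)/g .$$
Apply it to $e$ in each reduced class modulo $c$, starting from the least $e$ in the range. With $\chi=(\frac{-4D}\cdot)$, the sum over $e$ is
$$\ll E\sum_{g\le E}\frac{(1*\chi)(g)}g=E\sum_{n\le E}\frac{\chi(n)}n\sum_{l\le E/n}\frac1l .$$

This is non-negative, so we may sum it over all $(c,f_1,f_2)$ in the box with $-D$ not a square. By Pólya–Vinogradov, the terms $n>K^{3/5}$ give $O(E\log B)$ for each triple. In the remaining terms we may restore the $O(K^{1/2+\varepsilon})$ triples with $-D$ a square.

Square $n$ then contribute $O(EK\log B)$. For the other $n$, apply Pólya–Vinogradov to the longest of $c,f_1,f_2$. They contribute $\ll EK^{2/3+3/10+\varepsilon}\log B$, which is acceptable. $\square$

## Appendix A. Equidistribution of quadratic forms, uniformly in the level

Let $\Gamma\ni-1$ be a congruence subgroup of $\Gamma(1)$, and put
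$$\mathrm n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\mathrm a_y=\begin{pmatrix}y^{-1/2}&0\\0&y^{1/2}\end{pmatrix}.$$

By Selberg's bound $\lambda_1\ge3/16$ [Se] and by [CHH], a matrix coefficient between unit $\mathrm{SO}(2)$-eigenvectors of mean zero in $L^2(\Gamma\backslash G)$ is at most $\Xi^{1/2}$. Here $\Xi$ is the Harish-Chandra function, and $\Xi(\mathrm a_y)\ll y^{-1/2}\log2y$ for $y\ge1$. Summing over weights gives, with an absolute constant,
$$\int\phi_1(g)\phi_2(g\mathrm a_y)\,dg-\int\phi_1\int\phi_2\ll y^{-6/25}\prod_{i=1}^2\big(\|\phi_i\|_2+\|\partial\phi_i\|_2\big), \tag{A.1}$$
where $\partial$ is differentiation along $\mathrm{SO}(2)$ on the right.

Let $\mathcal V$ be a $\Gamma$-stable discrete set of real symmetric matrices, all of determinant $1$ or all of determinant $-1$. Define $(v_1,\xi)$ and $N(\Omega)$ as in §2.2. Assume that $\Theta_Y(g)=\#\{v\in\mathcal V:\|v[g]\|\le Y\}$ lies in $L^2(\Gamma\backslash G)$ for every $Y$.

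Let $\vartheta_\Omega(g)$ count the $v\in\mathcal V$ for which $v[g]$ has coordinates in $\Omega$. The invariant measure on the quadric is $dv_1\,d\xi$. By its uniqueness, $\int\vartheta_\Omega=\kappa|\Omega|$ for a constant $\kappa$.

**Proposition A.1.** *There is an absolute constant $C$ with the following property. Let $X_0,X_1,X_2\ge1$ and $X=X_0X_1X_2$. For all intervals $I\subset[X,2X]$ and $J\subset[-2,2]$,*
$$N(I\times J)-\kappa|I||J|\ll X_0^{24/25}X_1\,\Phi\,\|\Theta_{CX_2}\|_2,\qquad\Phi^2=\frac{[\Gamma(1):\Gamma]}{X_1}\sum_{\gamma\in\Gamma,\ \|\gamma\|\le CX_1}\frac1{\|\gamma\|}.$$
*The implied constant is absolute.*

*Proof.* **Thickening.** Put $Y=X_0X_1$ and $\epsilon=c_0X_0^{-1/25}$, with $c_0$ a small absolute constant. Let $\beta$ be a smooth probability density on $G$, supported within $\epsilon$ of $1$, with $\beta\ll\epsilon^{-3}$ and first derivatives $\ll\epsilon^{-4}$.

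For $b,b'$ in its support, write $b$ as $\mathrm n_t$ times a lower triangular matrix. Conjugation by $\mathrm a_{X_0}^{-1}$ does not enlarge the latter, so
$$\mathrm n_{-x}\mathrm a_{X_1}b\,\mathrm a_{X_0}b'=\mathrm n_{-x+t/X_1}\,\mathrm a_Y\,b'',\qquad t\ll\epsilon,\quad b''=1+O(\epsilon).$$
The element $\mathrm n_{-x}\mathrm a_Y$ sends $(v_1,\xi)$ to $(v_1/Y,\,Y(\xi-x))$. Where $v_1\ge1/2$ and $|\xi|\le2$ we have $\|v\|\ll v_1$. There $b''^{\pm1}$ multiplies $v_1$ by $1+O(\epsilon)$ and moves $\xi$ by $O(\epsilon)$.

Let $C_1$ be a large absolute constant. Let $I^\pm$ be $I$ enlarged or shrunk by $C_1\epsilon X$ at each end, and define $J^\pm$ likewise with $C_1\epsilon+1/Y$. Put $\Omega^\pm=Y^{-1}I^\pm\times[\mp C_1\epsilon,1\pm C_1\epsilon]$ and
$$\mathcal I^\pm=Y\int_{J^\pm}\iint\vartheta_{\Omega^\pm}(\mathrm n_{-x}\mathrm a_{X_1}b\,\mathrm a_{X_0}b')\,\beta(b)\beta(b')\,db\,db'\,dx .$$

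Fix $b,b'$. A form counted by $N(I\times J)$ contributes to $\mathcal I^+$ for every $x$ with $0\le Y(\xi-x+t/X_1)\le1$, an interval of length $1/Y$. A form contributes to $\mathcal I^-$ only for such $x$, and only if it is counted. Hence
$$\mathcal I^-\le N(I\times J)\le\mathcal I^+ .$$

**Mixing.** Let $\mathrm{vol}\asymp[\Gamma(1):\Gamma]$ be the covolume of $\Gamma$ for the Haar measure $db$. Then $\mathcal I^\pm=Y\int\phi_1(g)\phi_2(g\mathrm a_{X_0})\,dg$, where
$$\phi_1(g)=\mathrm{vol}\sum_{\gamma\in\Gamma}\int_{J^\pm}\beta(\mathrm a_{X_1}^{-1}\mathrm n_x\gamma g)\,dx,\qquad\phi_2(g)=\int\vartheta_{\Omega^\pm}(gb')\beta(b')\,db' .$$
Their means are $|J^\pm|$ and $\kappa|\Omega^\pm|$. We have $\|\phi_2\|_2+\|\partial\phi_2\|_2\ll\epsilon^{-1}\|\Theta_{CX_2}\|_2$.

Define $\phi_0$ like $\phi_1$, with $J^\pm$ replaced by $[-4,4]$ and $\beta$ by the indicator of a fixed ball. Then $|\phi_1|+|\partial\phi_1|\ll\epsilon^{-4}\phi_0$. By (A.1),
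$$\mathcal I^\pm=\kappa|I||J|+O\big(\epsilon\kappa X+\epsilon^{-5}X_0^{-6/25}Y\|\phi_0\|_2\|\Theta_{CX_2}\|_2\big).$$
Taking means shows that $\kappa X_2\ll\|\Theta_{CX_2}\|_2$ and $\|\phi_0\|_2\gg1$. So the error is $\ll X_0^{-1/25}Y\|\phi_0\|_2\|\Theta_{CX_2}\|_2$.

**The norm of $\phi_0$.** Unfolding gives $\|\phi_0\|_2^2\ll\mathrm{vol}\sum_\gamma\mu(\gamma)$. Here $\mu(\gamma)$ is the area of the set of $(x,x')\in[-4,4]^2$ for which $\gamma'=\mathrm n_x\gamma\,\mathrm n_{-x'}$ satisfies
$$\gamma'_{11},\ \gamma'_{22}\ll1,\qquad\gamma'_{12}\ll1/X_1,\qquad\gamma'_{21}=\gamma_{21}\ll X_1 .$$
Only $O(1)$ elements with $\gamma_{21}=0$ occur, and each has $\mu(\gamma)\ll1/X_1$.

For the other elements that occur, $\|\gamma\|\asymp|\gamma_{21}|$. The map $(x,x')\mapsto(\gamma'_{11},\gamma'_{22})$ has Jacobian $\gamma_{21}^2$. Its values are bounded and satisfy $\gamma_{11}'\gamma_{22}'=1+O(|\gamma_{21}|/X_1)$, so they lie in a set of area $\ll|\gamma_{21}|/X_1$. Hence $\mu(\gamma)\ll1/(X_1\|\gamma\|)$, and $\|\phi_0\|_2\ll\Phi$. $\square$
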